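\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\one}[1]{\mathbf 1\{#1\}}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{The Information-Value-Free First-Price Auction and Convergence of No-Regret Bidding to Bayes--Nash Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A history of bidding is \emph{information-value-free} if a bidder, whatever her value, earns no more than her best fixed bid would have earned. We show that the first-price auction with independent, identically distributed values forces this property on learning bidders, and that the property in turn forces equilibrium.

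Our main result covers any number of bidders and any concave value distribution, including the uniform one. If the bidders have no regret for each value, then their bids approach the Bayes--Nash equilibrium in all but a vanishing fraction of rounds. In particular, the Bayesian coarse correlated equilibrium is unique. Earlier proofs required symmetric monotone strategies, or two bidders and an initial exploration phase. We restrict neither the strategies nor the algorithms.

Under no swap regret, the conclusion extends to all log-concave distributions with a mild tail condition. The two guarantees differ: for $F(v)=v^\alpha$, no regret ensures convergence exactly when $\alpha\le1$, while no swap regret ensures it for every $\alpha$.
\end{abstract}

\section{Introduction}

We study repeated first-price auctions through a property that Hartline, Wang and Zhang (2026) call \emph{information-value-freeness}. Learning can correlate the players' actions over time. A player who benefits from this correlation earns more than any fixed action would give her, so her best-in-hindsight regret is negative. Play is information-value-free when no player benefits in this way. Hartline, Wang and Zhang construct games in which learning cannot avoid such benefits. We use their property for the opposite purpose: ruling out the benefits is a way to prove that learning reaches an equilibrium.

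The setting is the textbook auction. In each round, $n$ bidders draw independent values from a distribution $F$, and the highest bidder wins and pays her bid. Each bidder learns what to bid for each value.

\begin{table}[htbp]
\centering
\begin{tabular}{l|c|c}
\textbf{Value distribution} & \textbf{No regret} & \textbf{No swap regret}\\ \hline
Concave & Converges & Converges\\
Log-concave, with a tail condition & Can fail & Converges\\
Density in $[f_{\min},f_{\max}]$, $n\ge f_{\max}/f_{\min}$ & Not settled here & Converges
\end{tabular}
\caption{Convergence to the Bayes--Nash equilibrium under the two learning guarantees}
\label{table:results}
\end{table}

Table~\ref{table:results} summarizes our answer to the following question.
\begin{quote}
\emph{Must no-regret bidders learn the Bayes--Nash equilibrium of the first-price auction, or can they sustain lower prices?}
\end{quote}
Both answers have had support. Learning algorithms reliably find the equilibrium in simulations (Bichler et al., 2021). Yet no regret guarantees only a coarse correlated equilibrium, and under complete information such an equilibrium can have low prices (Feldman, Lucier and Nisan, 2016). The standard sufficient conditions for convergence of gradient dynamics also fail in this auction (Bichler et al., 2025). To our knowledge, the question was open even for two bidders with uniform values.

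\begin{theorem*}[Informal]
Fix any number of bidders. If $F$ is concave, all no-regret bidding converges to the Bayes--Nash equilibrium. If $F$ is log-concave and its lower tail is not extremely thin, all no-swap-regret bidding does.
\end{theorem*}

For concave $F$, the proof rests on an inequality that holds for every history of play. Weight the regret of a bidder with value $v$ by $1/F(v)$. Then the total weighted regret is never negative. Hence, if no value has positive regret, no value has negative regret either, and these equalities determine the bids.

\subsection{Implications}

\paragraph{Convergence without a choice of algorithm}
The bidders may use different algorithms, different bid grids, and bandit feedback. Their strategies may be randomized, asymmetric and non-monotone. The conclusion concerns the bids actually placed in a typical round, which is stronger than convergence of average bids.

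\paragraph{Algorithmic collusion in pricing}
Write a seller's cost as $1-v$ and her price as $1-b$. The auction becomes Bertrand competition with private costs, for a buyer who will pay up to $1$ for one unit. Our theorems identify regret guarantees that exclude supra-competitive prices in this market.

\paragraph{A separation between the two regret notions}
For $F(v)=v^\alpha$ with $\alpha>1$, we construct a no-regret history with valuable information and reduced revenue. No-swap-regret bidders cannot produce such a history.

\subsection{Related Work}

\paragraph{Learning in first-price auctions}
Hartline, Syrgkanis and Tardos (2015) connect no-regret learning by each type to Bayesian coarse correlated equilibrium. Feng et al.\ (2021) prove convergence to the Bayes--Nash equilibrium for two mean-based bidders with uniform values, after an initial exploration phase. Deng et al.\ (2022) and Kolumbus and Nisan (2022) study bidders whose values are fixed.

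\paragraph{Uniqueness of correlated equilibria in auctions}
The closest work is by Ahunbay and Bichler (2025). They prove that the Bayesian coarse correlated equilibrium is unique among symmetric, differentiable and increasing strategies, provided that the prior is strictly concave or the strategies are strictly increasing. Their computations for two bidders suggest that concavity alone suffices, and they find low-price pooling without it. Theorem~\ref{thm:coarse} proves that concavity suffices, for every $n$. We follow them in certifying uniqueness by a weighted sum of deviation constraints. Lopomo, Marx and Sun (2011) earlier used linear programming to study collusion with discrete values.

\paragraph{Learning with non-negative best-in-hindsight regret}
We take two ideas from Hartline, Wang and Zhang (2026). The first is to pin regret to zero from both sides and read negative regret as valuable information. The second is to generate such information by playing in phases, as our counterexamples do. Gofer and Mansour (2016) prove non-negative regret for a class of algorithms. Here it comes from the game.

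\paragraph{Deviation arguments}
Our weights make the gain from deviating linear in the competing bid, as the randomized deviations of Syrgkanis and Tardos (2013) do. Our swap deviations are versions of the uniform upward deviations of Bergemann, Brooks and Morris (2017). When taking limits we leave tie-breaking endogenous, following Jackson et al.\ (2002).

\subsection{Organization}
Section~\ref{sec:model} defines the equilibrium concepts and relates them to learning. Section~\ref{sec:results} states the results and sketches the main argument. Section~\ref{sec:discussion} discusses collusion and what remains open. The appendices contain the full proofs.

\section{Equilibrium Concepts and Learning}\label{sec:model}

There are $n\ge2$ bidders. Values and bids lie in $[0,1]$. The distribution function $F$ is continuous and strictly increasing on $[0,1]$, with $F(0)=0$ and $F(1)=1$. Bidder $i$ has a uniform \emph{quantile} $q_i\in[0,1]$ and value $v(q_i)$, where $v(\cdot)=F^{-1}$. The Bayes--Nash equilibrium bid $\beta$ satisfies $\beta(0)=0$ and
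\begin{equation}\label{eq:beta}
\beta(q)=q^{1-n}\int_0^q v(y)\,d(y^{n-1}),\qquad
\beta'(q)=(n-1)\,\frac{v(q)-\beta(q)}{q}>0 .
\end{equation}
Equilibrium utility is $U^*(q)=(v(q)-\beta(q))q^{n-1}=\int_0^q y^{n-1}\,dv(y)$.

\subsection{Correlated Equilibria of the Auction}

\begin{definition}\label{def:outcome}
An \emph{outcome} is a random tuple $(\sigma,(q_i,b_i)_{i\le n},w)$ such that:
\begin{enumerate}
\item $\sigma=(\sigma_1,\dots,\sigma_n)$, and each $\sigma_i$ is a probability measure on $[0,1]^2$ with uniform first marginal;
\item given $\sigma$, the pairs $(q_i,b_i)$ are independent with laws $\sigma_i$;
\item the winner $w$ satisfies $b_w=\max_i b_i$.
\end{enumerate}
\end{definition}

Thus $\sigma$ is a random strategy profile, and ties may be broken in any way. Write
\[
B=\max_i b_i,\quad M_i=\max_{j\ne i}b_j,\quad H_i(r)=\Pr[M_i\le r],\quad q^*=\max_i q_i .
\]
Bidder $i$'s utility is $u_i=(v(q_i)-b_i)\one{w=i}$. Note that $q_i$ is independent of the other bidders' quantiles and bids. Her \emph{best-in-hindsight regret at quantile $q$} is
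\[
R_i(q)=W_i(v(q))-U_i(q),\quad\text{where}\quad
W_i(v)=\sup_{r}\,(v-r)_+H_i(r),\quad U_i(q)=\E[u_i\mid q_i=q].
\]
A deviating bidder is credited with ties here, since she could bid slightly above $r$.

\begin{definition}
An outcome is a (Bayesian) \emph{coarse correlated equilibrium} (CCE) if $R_i(q)\le0$ for all $i$ and almost all $q$. It is \emph{information-value-free} if $R_i(q)\ge0$ for all $i$ and almost all $q$. It is a \emph{correlated equilibrium} (CE) if
\[
\E\big[\chi(q_i,b_i)\big((v(q_i)-r)_+\one{M_i\le r}-u_i\big)\big]\le0
\]
for all $i$, all bids $r$, and all measurable $\chi:[0,1]^2\to[0,1]$.
\end{definition}

Taking $\chi$ to depend only on $q_i$ shows that every CE is a CCE.

\subsection{Learning to Bid}

\paragraph{Setup}
In round $t=1,\dots,T$, each bidder draws a fresh independent quantile $q_i^t$. She chooses a bid $b_i^t$ using her value, her past observations, and private randomness. Pick $t$ uniformly from $\{1,\dots,T\}$, and let $\sigma_i$ be the law of $(q_i^t,b_i^t)$ given $t$ and the entire history before round $t$. This defines an outcome $O_T$.

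\begin{definition}
Bidder $i$ has \emph{no regret} if $\int_0^1R_i(q)_+\,dq\to0$ in $O_T$ as $T\to\infty$. Her \emph{swap regret} is the supremum of her expected gain in $O_T$ over measurable rules that look at $(q_i,b_i)$ and either keep the bid or replace it, with replaced bids losing ties. She has \emph{no swap regret} if this tends to zero. Bidding \emph{converges} if, for every $i$,
\[
\frac1T\sum_{t=1}^T\E\,\big|b_i^t-\beta(q_i^t)\big|\longrightarrow0 .
\]
\end{definition}

Both guarantees are attained in the usual way. Split the values into short intervals, run a separate no-regret or no-swap-regret algorithm on a bid grid for each interval (Blum and Mansour, 2007), and refine slowly.

\begin{proposition}\label{prop:limit}
If every CCE has $b_i=\beta(q_i)$ almost surely for all $i$, then bidding converges whenever all bidders have no regret. The same holds for CE and no swap regret.
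\end{proposition}

\begin{remark}\label{rem:total}
Regret must be controlled for each value, and not merely in total. Let two bidders with uniform values bid $v/8$ in a quarter of the rounds and $v/2$ in the rest. Then $H_i(r)\le\frac14+\frac32r$, so $W_i(v)\le\frac38(v+\frac16)^2$ and $\int W_i\le\frac{19}{96}$. Also $\int U_i=\frac34\cdot\frac16+\frac14\cdot\frac7{24}=\frac{19}{96}$. Total regret is therefore non-positive, yet revenue is $\frac{13}{48}$ instead of $\frac13$. The information that high values exploit hides the regret of low values.
\end{remark}

\section{The Convergence Result}\label{sec:results}

We use one condition on $F$ for each learning guarantee.

\begin{definition}
$F$ is \emph{star-shaped} if $F(v)/v$ is non-increasing on $(0,1]$. It is \emph{slope-bounded} if it has a continuous positive density $f$ on $(0,1)$, satisfies $\int_0^1\ln(1/F(v))\,dv<\infty$, and satisfies
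\begin{equation}\label{eq:slope}
v(q)-\beta(q)\le q\,v'(q)\qquad\text{for all }q\in(0,1).
\end{equation}
\end{definition}

By \eqref{eq:beta}, condition \eqref{eq:slope} says that the equilibrium bid has slope at most $n-1$ as a function of the value. The integral condition holds, for example, if $F$ is at least a power of $v$ near zero.

\begin{proposition}\label{prop:examples}
Every concave $F$ is star-shaped. If $F$ has a continuous positive density on $(0,1)$, then it is slope-bounded in each of these cases:
\begin{enumerate}
\item $\ln F$ is concave and integrable;
\item $0<f_{\min}\le f\le f_{\max}$ and $n\ge f_{\max}/f_{\min}$.
\end{enumerate}
\end{proposition}

The first case includes all power laws and truncated normal distributions. Our two main theorems follow.

\begin{theorem}\label{thm:coarse}
Let $F$ be star-shaped. Every outcome satisfies
\begin{equation}\label{eq:main}
(n-1)\sum_{i=1}^n\int_0^1\frac{R_i(q)}{q}\,dq\ \ge\ \E\big[B\,(q^*-q_w)\big]\ \ge\ 0 .
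\end{equation}
Every CCE is information-value-free and has $b_i=\beta(q_i)$ almost surely for all $i$. Consequently, bidding converges whenever all bidders have no regret.
\end{theorem}

\begin{theorem}\label{thm:swap}
Let $F$ be slope-bounded. Every CE is information-value-free and has $b_i=\beta(q_i)$ almost surely for all $i$. Consequently, bidding converges whenever all bidders have no swap regret.
\end{theorem}

The first theorem has a quantitative form.

\begin{theorem}\label{thm:rate}
Let $F$ be star-shaped with $F(v)\le Lv$. For any outcome, let $\eps=(n-1)\sum_j\int_0^1R_j(q)_+\,dq/q$. There is a constant $C_n$, depending only on $n$, such that for every $i$,
\[
\E\big[q_i^{\,n-2}\,(b_i-\beta(q_i))^2\big]\le C_n\,(L\eps)^{1/4}.
\]
\end{theorem}

If nobody bids above her value and $R_j(q)\le\delta\le1$ for all $j$ and $q$, then $R_j(q)\le\min\{\delta,q\}$ and $\eps\le n^2\delta\ln(e/\delta)$. When bids are revealed after each round, multiplicative weights for each value gives $\delta=O(\sqrt{\log T/T})$. The bound is then $\tilde O(T^{-1/8})$.

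Some assumption on $F$ is needed in Theorem~\ref{thm:coarse}.

\begin{theorem}\label{thm:counter}
Let $F(v)=v^\alpha$ with $\alpha>1$, and let $n\ge2$. There is a CCE that mixes three strategy profiles with rational weights and has revenue strictly below the Bayes--Nash revenue. In it, all values above a threshold in $(0,1)$ have strictly negative regret.
\end{theorem}

Cycling through the three profiles in these proportions gives a no-regret history. This yields a sharp threshold.

\begin{corollary}
Let $F(v)=v^\alpha$ with $\alpha>0$, and let $n\ge2$. No regret guarantees convergence if and only if $\alpha\le1$. No swap regret guarantees it for every $\alpha$.
\end{corollary}

The proofs are in Appendix~\ref{app:results}. A special case of Theorem~\ref{thm:coarse} shows how information-value-freeness enters.

\begin{proof}[Proof sketch]
\textbf{Setting.} Take two bidders with uniform values, so that $v(q)=q$. Suppose that in each round both use the same strictly increasing bid function, which may change between rounds. Let $\mu(q)$ be the average bid of value $q$. Let $h(q)$ be the $q$-quantile of the rival's bid, pooled over all rounds.

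\textbf{Analysis.} Assume that regret is non-positive. We argue in three steps.
\begin{enumerate}
\item \emph{Weighted regret is non-negative.} Value $q$ earns $q(q-\mu(q))$, and the fixed bid $h(q)$ would earn at least $q(q-h(q))$. So $R(q)/q\ge\mu(q)-h(q)$. Both $\mu$ and $h$ integrate to the mean bid, so $\int R(q)\,dq/q\ge0$.
\item \emph{The pooled bids have the equilibrium distribution.} By the first step, $R=0$, $\mu=h$, and $h(q)$ is a best fixed bid for $q$. The envelope theorem gives $h(q)=q/2$.
\item \emph{Bids do not vary between rounds.} The bid has the same distribution as its conditional mean $\mu(q)$, so its conditional variance is zero.
\end{enumerate}
The full proof shows that asymmetry, non-monotonicity and ties can only raise the weighted regret. It does so one price level at a time (Lemma~\ref{lem:level}). If $F$ is not star-shaped, the weighted regret can be lowered by letting low values win cheaply. Theorem~\ref{thm:swap} offsets this with deviations that are taken only by bidders who were about to bid low.
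\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Algorithmic Collusion}

Hartline, Long and Zhang (2024) propose regulating pricing algorithms by auditing a form of swap regret. Such an audit certifies an approximate correlated equilibrium, and one may worry that this permits high prices. In the Bertrand market with private costs and a slope-bounded prior, Theorem~\ref{thm:swap} removes the worry. Vanishing swap regret forces the competitive Bayes--Nash prices.

The form of the guarantee matters. By Remark~\ref{rem:total}, a bound on best-in-hindsight regret summed over costs does not suffice, even with uniform costs. By Theorem~\ref{thm:counter}, a bound for each cost may not suffice either, unless it covers swaps.

\subsection{Open Questions}

We do not know whether the CE is unique for every continuous prior. Our proof needs \eqref{eq:slope}, but we have no counterexample without it. Likewise, star-shapedness is shown to be necessary in Theorem~\ref{thm:coarse} only among power laws.

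Theorem~\ref{thm:counter} shows what the no-regret guarantee permits. It does not show that a particular algorithm, such as multiplicative weights, fails to converge. Asymmetric priors and the optimal rate in Theorem~\ref{thm:rate} also remain open.

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item M.~\c{S}. Ahunbay and M. Bichler (2025). On the uniqueness of Bayesian coarse correlated equilibria in standard first-price and all-pay auctions. \emph{SODA}.
\item D. Bergemann, B. Brooks and S. Morris (2017). First-price auctions with general information structures: Implications for bidding and revenue. \emph{Econometrica} 85.
\item M. Bichler, M. Fichtl, S. Heidekr\"uger, N. Kohring and P. Sutterer (2021). Learning equilibria in symmetric auction games using artificial neural networks. \emph{Nature Machine Intelligence} 3.
\item M. Bichler, S. Lunowa, M. Oberlechner, F. Pieroth and B. Wohlmuth (2025). Beyond monotonicity: On the convergence of learning algorithms in standard auction games. \emph{AAAI}.
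\item A. Blum and Y. Mansour (2007). From external to internal regret. \emph{JMLR} 8.
\item X. Deng, X. Hu, T. Lin and W. Zheng (2022). Nash convergence of mean-based learning algorithms in first price auctions. \emph{WWW}.
\item M. Feldman, B. Lucier and N. Nisan (2016). Correlated and coarse equilibria of single-item auctions. \emph{WINE}.
\item Z. Feng, G. Guruganesh, C. Liaw, A. Mehta and A. Sethi (2021). Convergence analysis of no-regret bidding algorithms in repeated auctions. \emph{AAAI}.
\item E. Gofer and Y. Mansour (2016). Lower bounds on individual sequence regret. \emph{Machine Learning} 103.
\item J. Hartline, S. Long and C. Zhang (2024). Regulation of algorithmic collusion. \emph{CSLAW}.
\item J. Hartline, V. Syrgkanis and \'E. Tardos (2015). No-regret learning in Bayesian games. \emph{NeurIPS}.
\item J. Hartline, C. Wang and C. Zhang (2026). The computable but not learnable information-value-free equilibria and regulation of algorithmic collusion. arXiv preprint.
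\item M. Jackson, L. Simon, J. Swinkels and W. Zame (2002). Communication and equilibrium in discontinuous games of incomplete information. \emph{Econometrica} 70.
\item Y. Kolumbus and N. Nisan (2022). Auctions between regret-minimizing agents. \emph{WWW}.
\item G. Lopomo, L. Marx and P. Sun (2011). Bidder collusion at first-price auctions. \emph{Review of Economic Design} 15.
\item V. Syrgkanis and \'E. Tardos (2013). Composable and efficient mechanisms. \emph{STOC}.
\end{list}}

\appendix
\section*{Appendices}

\section{Omitted Proofs in Section~\ref{sec:model}}

\subsection{Proof of Proposition~\ref{prop:limit}}

The probability measures on $[0,1]^2$ with uniform first marginal form a compact metric space in the weak topology. So outcomes are probability laws on a compact metric space. The condition $b_w=B$ is closed. Conditional independence says that
\[
\E\Big[g(\sigma)\prod_i g_i(q_i,b_i)\Big]=\E\Big[g(\sigma)\prod_i\int g_i\,d\sigma_i\Big]
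\]
for all continuous $g,g_1,\dots,g_n$, and this survives weak limits. Hence every subsequence of $(O_T)$ has a further subsequence that converges weakly to an outcome $O$.

Fix $i$, $r$ and a continuous $\chi:[0,1]^2\to[0,1]$, and consider
\[
D(\chi,r)=\E\big[\chi(q_i,b_i)\big((v(q_i)-r)_+\one{M_i<r}-u_i\big)\big].
\]
If $\chi$ depends only on $q_i$, then $D(\chi,r)\le\int (R_i)_+$. For general $\chi$, linearity shows that $D(\chi,r)$ is at most its value at the indicator of some set. That value is the gain from replacing the bid on the set by $r$, or by $0$ if $v(q_i)\le r$. So $D(\chi,r)$ is at most the swap regret.

The integrand of $D$ is bounded and lower semicontinuous. Therefore $D(\chi,r)\le0$ in $O$, for all continuous $\chi$ under no swap regret, and for those depending only on $q_i$ under no regret. Approximation in $L^1$ extends this to measurable $\chi$. Taking limits in $r$ from above replaces $\one{M_i<r}$ by $\one{M_i\le r}$; at $r=1$ the term vanishes. In the first case $O$ is a CE. In the second it is a CCE, because the supremum defining $W_i$ can be taken over rational $r$.

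By hypothesis, $\E|b_i-\beta(q_i)|=0$ in $O$. This expectation is continuous in the outcome, so it tends to zero along the whole sequence. \qed

\section{Omitted Proofs in Section~\ref{sec:results}}\label{app:results}

\subsection{Proof of Proposition~\ref{prop:examples}}

The first claim follows from concavity and $F(0)=0$. In terms of the value $v$, condition \eqref{eq:slope} reads
\[
\int_0^v\Big(\frac{F(u)}{F(v)}\Big)^{n-1}du\le\frac{F(v)}{f(v)} .
\]
In case 1, $F/f$ is non-decreasing. The left side is then at most $F(v)^{-1}\int_0^v(F/f)(u)f(u)\,du\le(F/f)(v)$. In case 2, the left side is at most $F(v)/(nf_{\min})\le F(v)/f_{\max}$. Also $F(v)\ge f_{\min}v$, so $\ln F$ is integrable. \qed

\subsection{Proof of Theorem~\ref{thm:coarse}}\label{app:coarse}

Let $\rho(q)=v(q)/q$. By Fubini's theorem, $\int_0^1\rho=\int_0^1\ln(1/F)$. This is finite under either of our conditions on $F$, and the three lemmas below assume nothing more. Let $Z$ be the maximum of $n-1$ independent uniform quantiles, and let $\bar\beta=\beta(1)=\E\,v(Z)$.

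\paragraph{Deviations}
Let $h_i(q)=\min\{r:H_i(r)\ge q^{n-1}\}$. This fixed bid wins at least as often as quantile $q$ does in equilibrium. Define
\[
d_i(q)=W_i(v(q))-(v(q)-h_i(q))\,q^{n-1}\ \ge0,\qquad
V=\sum_i(\bar\beta-\E M_i)-(n-1)\,\E\,\frac{v(q_w)-B}{q_w}.
\]

\begin{lemma}\label{lem:account}
Every outcome satisfies, with values in $(-\infty,\infty]$,
\[
(n-1)\sum_i\int_0^1\frac{R_i(q)}q\,dq=V+(n-1)\sum_i\int_0^1\frac{d_i(q)}q\,dq .
\]
\end{lemma}
\begin{proof}
We have $R_i=d_i+(v-h_i)q^{n-1}-U_i$. Since $h_i(Z)$ has the law of $M_i$, we get $(n-1)\int(v-h_i)q^{n-2}dq=\bar\beta-\E M_i$. Also $\sum_i\int U_i\,dq/q=\E[(v(q_w)-B)/q_w]$. The positive part of $U_i/q$ is at most $\rho$, so all terms are well defined.
\end{proof}

\begin{lemma}\label{lem:rigid}
A CCE with $V\ge0$ is information-value-free, and has $V=0$ and $B>0$ almost surely. If in addition $q_w=q^*$ almost surely, then $b_i=\beta(q_i)$ almost surely for all $i$.
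\end{lemma}

For a price $r$, let $Y_r=\max\{q_i:b_i>r\}$, with $Y_r=0$ if $B\le r$. Let $N_g=|\{i:q_i>g\}|$. For $g\in(0,1]$, define
\[
\cE(r,g)=(n-1)\,\E\,\frac{\one{0<Y_r\le g}}{Y_r}+\sum_iH_i(r)+\frac{\E[\one{B\le r}N_g]-n\Pr[Y_r\le g]}{g}.
\]

\begin{lemma}\label{lem:level}
Every outcome satisfies $\cE(r,g)\ge0$ and $\cE(r,1)\ge\Pr[0<Y_r<q^*]$.
\end{lemma}

Lemmas~\ref{lem:rigid} and~\ref{lem:level} are proved in the next two subsections.

\paragraph{Analysis}
The maximum $q^*$ has density $nq^{n-1}$, so $(n-1)\E\rho(q^*)=n\bar\beta$. Writing $B$ and $M_i$ as integrals over price levels gives
\[
V=(n-1)\,\E[\rho(q^*)-\rho(q_w)]+\int_0^1\Big((n-1)\,\E\,\frac{\one{B>r}}{q_w}-\sum_i(1-H_i(r))\Big)dr .
\]
Star-shapedness means that $\rho$ is non-decreasing, so the first term is non-negative. On $\{B>r\}$ we have $Y_r\ge q_w$, and hence $(n-1)/q_w\ge(n-1)/Y_r+(Y_r-q_w)$. Since $N_1=0$, Lemma~\ref{lem:level} shows that the integrand is at least
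\[
\cE(r,1)+\E[\one{B>r}(Y_r-q_w)]\ \ge\ \E[\one{B>r}(q^*-q_w)].
\]
Integrating over $r$,
\begin{equation}\label{eq:V}
V\ge\E[B(q^*-q_w)]\ge0 .
\end{equation}
With Lemma~\ref{lem:account}, this proves \eqref{eq:main}.

In a CCE, Lemma~\ref{lem:rigid} now gives information-value-freeness, $V=0$ and $B>0$. So \eqref{eq:V} forces $q_w=q^*$, and the second part of the lemma gives $b_i=\beta(q_i)$. Convergence follows from Proposition~\ref{prop:limit}. \qed

\subsection{Proof of Lemma~\ref{lem:rigid}}

In Lemma~\ref{lem:account}, the left side is non-positive and both terms on the right are non-negative. Therefore $V=0$, and $R_i=d_i=0$ almost everywhere. In particular, the outcome is information-value-free.

For every $q$ and every value $x$,
\begin{equation}\label{eq:subgrad}
W_i(x)\ge(x-h_i(q))q^{n-1}=W_i(v(q))+(x-v(q))q^{n-1}-d_i(q).
\end{equation}
So $F(v)^{n-1}$ is a subgradient of the convex function $W_i$ at a dense set of values $v$. Since $F$ is continuous and $W_i(0)=0$, we get $W_i(v(q))=U^*(q)$. It follows that $U_i=U^*$ and $h_i=\beta$ almost everywhere. Thus $M_i$ has the law of $\beta(Z)$, and $B>0$ almost surely.

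Now suppose $q_w=q^*$. The rivals' quantiles are independent of $(q_i,b_i)$, so
\[
U_i(q)=q^{n-1}\big(v(q)-\E[b_i\mid q_i=q]\big).
\]
Hence $\E[b_i\mid q_i]=\beta(q_i)$. Fix a bidder $k$, and let $J$ be her rival with the highest quantile. Then $q_J$ has the law of $Z$, and $b_J\le M_k$. Therefore
\[
\sum_{j\ne k}\E\big[q_j^{n-2}(b_j-\beta(q_j))^2\big]
=\E(b_J-\beta(q_J))^2=\E b_J^2-\E\beta(Z)^2\le\E M_k^2-\E\beta(Z)^2=0 .
\]
As $k$ is arbitrary, the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:level}}

It suffices to prove both bounds conditionally on $\sigma$. Define
\[
p_i(y)=1-\Pr[b_i>r,\ q_i>y]=y+\Pr[b_i\le r,\ q_i>y].
\]
The first expression shows that $p_i$ is non-decreasing and Lipschitz. The second shows that $p_i(y)/y$ is non-increasing. Let $P=\prod_jp_j$ and $P_i=\prod_{j\ne i}p_j$. By independence,
\[
\Pr[Y_r\le y]=P(y),\qquad H_i(r)=P_i(0),\qquad
\E[\one{B\le r}N_g]=\sum_iP_i(0)\,(p_i(g)-g).
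\]
Moreover, $nP=\sum_ip_iP_i$ and $(n-1)P'=\sum_ip_iP_i'$ almost everywhere. Substituting,
\begin{align*}
\cE(r,g)&=(n-1)\int_0^g\frac{P'(y)}y\,dy-\sum_i\frac{p_i(g)}g\big(P_i(g)-P_i(0)\big)\\
&=\sum_i\int_0^g\Big(\frac{p_i(y)}y-\frac{p_i(g)}g\Big)P_i'(y)\,dy\ \ge\ 0 .
\end{align*}

For $g=1$, the bracket is at least $p_i(y)-y=\Pr[b_i\le r,\ q_i>y]$. Also, $P_i$ is the distribution function of the highest quantile among $i$'s rivals who bid above $r$. So the $i$-th integral is at least $\Pr[b_i\le r,\ q_i>Y_r>0]$. If $0<Y_r<q^*$, this event occurs for the bidder with quantile $q^*$. \qed

\subsection{Proof of Theorem~\ref{thm:swap}}

Fix a CE. By Lemma~\ref{lem:rigid} and Proposition~\ref{prop:limit}, it suffices to show that $V\ge0$ and that $q_w=q^*$ almost surely on $\{B>0\}$. Let $G=\beta^{-1}$ on $[0,\bar\beta]$, and $G=1$ on $[\bar\beta,1]$. By \eqref{eq:beta},
\begin{equation}\label{eq:G}
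(n-1)\,\big(v(G(r))-r\big)\,G'(r)=G(r)\qquad(0<r<\bar\beta).
\end{equation}

\paragraph{Deviations}
Fix $y\in(0,1)$ and $r<v(y)$. Consider the deviation in which a bidder with $q_i>y$ and $b_i\le r$ bids $r$ instead. If $B>r$, she loses either way. If $B\le r$, a deviating loser gains at least $v(y)-r$, and a deviating winner gains $B-r$. Summing the CE constraints over bidders,
\begin{equation}\label{eq:up}
\E\Big[\one{B\le r}\Big(N_y\,(v(y)-r)-(v(y)-B)\one{q_w>y}\Big)\Big]\le0 .
\end{equation}
One consequence, proved in the next subsection, is that very low prices are rare.

\begin{lemma}\label{lem:low}
In a CE for slope-bounded $F$, we have $\liminf_{x\to0}\E(\beta(x)-B)_+/x=0$.
\end{lemma}

Fix $x\in(0,1)$ and put $r_0=\beta(x)$. Take $r=\beta(y)$ in \eqref{eq:up}, multiply by $(n-1)/y^2$, and integrate over $y\in[x,1]$. The result is non-positive, and we add it to $V$. Changing variables by \eqref{eq:beta}, and using $N_1=0$, gives
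\begin{equation}\label{eq:Vlower}
V\ge\sum_i(\bar\beta-\E M_i)+\int_{r_0}^1\frac{\E[\one{B\le r}N_{G(r)}]}{G(r)}\,dr-(n-1)\,\E X,
\end{equation}
where
\[
X=\frac{v(q_w)-B}{q_w}+\int_x^1\one{B\le\beta(y),\ y<q_w}\,\frac{v(y)-B}{y^2}\,dy .
\]

\paragraph{The winner's term}
To bound $X$, define for $q,r\in(0,1]$
\[
m(q,r)=\frac{v(q)-r}q+\one{q>G(r)}\int_{G(r)}^q\frac{v(y)-r}{y^2}\,dy .
\]
This function is continuous and strictly increasing in $q$. Indeed, for $q>G(r)$ we have $\partial_qm=v'(q)/q>0$. For $q<G(r)$ we have $r>\beta(q)$, so $\partial_qm=(qv'(q)-v(q)+r)/q^2>0$ by \eqref{eq:slope}. By \eqref{eq:G}, for almost every $r$,
\[
-\partial_rm(q,r)=\kappa(q,r):=
\begin{cases}1/q&\text{if }q\le G(r),\\[2pt] n/\big((n-1)G(r)\big)&\text{if }q>G(r).\end{cases}
\]

Suppose first that $B>r_0$, so that $X=m(q_w,B)$. On $[r_0,B)$, the function $Y_r$ is a non-increasing step function. Say it equals $y_j$ on $[r_{j-1},r_j)$ for $j=1,\dots,k$, with $r_k=B$. Put $y_0=q^*$ and $y_{k+1}=q_w$, so that $y_0\ge y_1\ge\dots\ge y_{k+1}$. Following $m$ along this staircase gives
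\[
X=m(q^*,r_0)-\int_{r_0}^B\kappa(Y_r,r)\,dr-S_x,\qquad
S_x:=\sum_{j=0}^k\big(m(y_j,r_j)-m(y_{j+1},r_j)\big)\ge0 .
\]
Suppose next that $B\le r_0$, and set $S_x=0$. If $q_w\ge x$, then $X=m(q_w,r_0)+(r_0-B)/x$. If $q_w<x$, then $X\le\rho(q_w)$, while $m(q^*,r_0)\ge-r_0/q^*$. So in every case,
\begin{equation}\label{eq:X}
X\le m(q^*,r_0)-\int_{r_0}^1\one{B>r}\,\kappa(Y_r,r)\,dr-S_x+e_x,
\end{equation}
where $e_x=\rho(q_w)\one{q_w<x}+r_0/q^*+(r_0-B)_+/x$. We have
\[
\E e_x\le n\int_0^x\rho+2r_0+\frac{\E(r_0-B)_+}x .
\]
By Lemma~\ref{lem:low}, this tends to zero along some sequence $x\to0$.

\paragraph{Analysis}
We compute the terms of \eqref{eq:Vlower} and \eqref{eq:X}, writing $G$ for $G(r)$. The formula for $\partial_rm$ gives
\[
m(q,r_0)\le\frac{v(q)-\beta(q)}q+\frac n{n-1}\int_{r_0}^{\bar\beta}\frac{\one{q>G}}G\,dr .
\]
Take $q=q^*$ and use \eqref{eq:beta} to obtain
\[
(n-1)\,\E m(q^*,r_0)\le n\int_0^{\bar\beta}G^{n-1}dr+n\int_{r_0}^{\bar\beta}\frac{1-G^n}G\,dr\le nr_0+\int_{r_0}^{\bar\beta}\frac nG\,dr .
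\]
Since $G=1$ above $\bar\beta$,
\[
\sum_i(\bar\beta-\E M_i)\ge\int_{r_0}^1\sum_iH_i(r)\,dr-\int_{\bar\beta}^1\frac nG\,dr .
\]
Finally,
\[
(n-1)\,\E\big[\one{B>r}\kappa(Y_r,r)\big]=(n-1)\,\E\,\frac{\one{0<Y_r\le G}}{Y_r}+\frac nG\big(1-\Pr[Y_r\le G]\big).
\]
Substitute \eqref{eq:X} and these three relations into \eqref{eq:Vlower}. The terms at each price $r$ add up to $\cE(r,G(r))$, so
\[
V\ge\int_{r_0}^1\cE(r,G(r))\,dr+(n-1)\,\E S_x-nr_0-(n-1)\,\E e_x .
\]
The integral is non-negative by Lemma~\ref{lem:level}. Letting $x\to0$ along the chosen sequence shows that $V\ge0$. Then $V=0$ by Lemma~\ref{lem:rigid}, so $\E S_x\to0$ along the sequence.

Fix a realization with $B>0$ and all quantiles positive. Once $r_0$ is below every positive bid and below $\beta(\min_iq_i)$, the sum $S_x$ no longer depends on $x$. Its terms with $j\ge1$ are fixed, and its first term is $\int_{y_1}^{q^*}dv(y)/y$. If $q_w<q^*$, the sum is positive, because $m$ is strictly increasing in $q$. By Fatou's lemma, this happens with probability zero. \qed

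\subsection{Proof of Lemma~\ref{lem:low}}

Let $\pi(r)=\Pr[B\le r]$ and $I(r)=\E(r-B)_+=\int_0^r\pi$. Fix $y$ and write $v=v(y)$. We have $\E[\one{B\le r}N_y]\ge n\pi(r)-ny$ and $\E[\one{B\le r}(v-B)]=(v-r)\pi(r)+I(r)$. For $r<v$, inequality \eqref{eq:up} therefore gives
\[
(v-r)\big((n-1)\pi(r)-ny\big)\le I(r),\qquad\text{and hence}\qquad(v-r)(\pi(r)-2y)\le I(r).
\]
So the derivative of $(v-r)I(r)$ is at most $2y(v-r)$ almost everywhere. Integrating gives $(v-r)I(r)\le yv^2$. At $r=\beta(y)$,
\[
\frac{\E(\beta(y)-B)_+}{y}\le\frac{v^2}{s(v)},\qquad\text{where }s(v)=v-\beta(F(v)).
\]

Suppose that $v^2/s(v)$ is bounded away from zero near $v=0$, so that $s(v)\le Cv^2$ there. The function $A(v)=\int_0^vF^{n-1}=s(v)F(v)^{n-1}$ satisfies $(\ln A)'=1/s$. Hence $\ln A(v)\le C'-1/(Cv)$ for small $v$. Since $A(2v)\ge vF(v)^{n-1}$,
\[
(n-1)\ln\frac1{F(v)}\ge\frac1{2Cv}-\ln\frac1v-C' .
\]
This contradicts the integrability of $\ln(1/F)$. \qed

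\subsection{Proof of Theorem~\ref{thm:rate}}

We make the proof of Lemma~\ref{lem:rigid} quantitative. The notation $\lesssim$ hides constants that depend only on $n$. The assumptions give $q/L\le v(q)\le q$ and $L\ge1$. The case $\eps=0$ is Theorem~\ref{thm:coarse} and the case $L\eps>1$ is trivial, so assume $0<L\eps\le1$. By Lemma~\ref{lem:account} and \eqref{eq:V},
\begin{equation}\label{eq:three}
\int_0^1\frac{d_i}q\,dq\le\eps,\qquad\E[B(q^*-q_w)]\le\eps,\qquad\int_0^1|R_i|\,dq\le2\eps .
\end{equation}
The last bound holds because, by \eqref{eq:main}, the weighted negative regret is at most the weighted positive regret.

\paragraph{Utilities}
Let $\Delta(q)=W_i(v(q))-U^*(q)$. For all $q,q'$ we have $U^*(q')-U^*(q)\le(v(q')-v(q))(q')^{n-1}$. Combining this with \eqref{eq:subgrad}, in both orders of $q$ and $q'$, gives
\[
|\Delta(q')-\Delta(q)|\le d_i(q)+d_i(q')+(n-1)\,|q'-q|\,|v(q')-v(q)| .
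\]
Apply this along the grid $(k+x)/N$ for $k=0,\dots,N-1$, where $x\in(0,1]$. At the first grid point, $|\Delta|\le1/N$. So at every grid point,
\[
|\Delta|\le2\sum_kd_i\big((k+x)/N\big)+n/N .
\]
Average over $x$ and the grid, with $N=\lceil\eps^{-1/2}\rceil$. This gives $\int|\Delta|\le2N\eps+n/N\lesssim\sqrt\eps$. By \eqref{eq:three}, also $\int|U_i-U^*|\lesssim\sqrt\eps$.

\paragraph{Competing bids}
We have $(h_i-\beta)q^{n-1}=d_i-\Delta$. Where $h_i\le2q$, it follows that $(h_i^2-\beta^2)q^{n-2}\le3(d_i+|\Delta|)$. Where $h_i>2q$, we have $d_i\ge h_iq^{n-1}/2$, and so $h_i^2q^{n-2}\le2d_i/q$. Therefore
\begin{equation}\label{eq:second}
\E M_i^2-\E\beta(Z)^2=(n-1)\int_0^1(h_i^2-\beta^2)q^{n-2}\,dq\lesssim\sqrt\eps .
\end{equation}

\paragraph{Allocation}
Let $\theta=\sqrt{\eps/L}$. We claim that $H_i(\theta)\le8L\theta+2\eps/\theta$. This is trivial if $4L\theta>1$. Otherwise, every $q\in[2L\theta,4L\theta]$ has $v(q)\ge2\theta$, and
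\[
d_i(q)\ge(v(q)-\theta)H_i(\theta)-v(q)q^{n-1}\ge v(q)\big(H_i(\theta)/2-4L\theta\big).
\]
If the bracket is non-positive, the claim holds. If it is positive, integrate against $dq/q$ over this interval and use \eqref{eq:three}. It follows that
\[
\E[q^*-q_w]\le\eps/\theta+\Pr[B\le\theta]\le\eps/\theta+H_1(\theta)\lesssim\sqrt{L\eps}.
\]
The two highest quantiles are within $\tau$ of each other with probability at most $n\tau$. Markov's inequality with $\tau=(L\eps)^{1/4}$ then gives $\Pr[q_w\ne q^*]\lesssim(L\eps)^{1/4}$.

\paragraph{Bids}
Let $\mu_j(q)=\E[b_j\mid q_j=q]$. Comparing the actual allocation with the efficient one,
\[
\int_0^1\big|U_j-q^{n-1}(v-\mu_j)\big|\,dq\le\Pr[q_w\ne q^*].
\]
Hence $\int q^{n-1}|\mu_j-\beta|\,dq\lesssim(L\eps)^{1/4}$. With $k$ and $J$ as in the proof of Lemma~\ref{lem:rigid},
\[
\sum_{j\ne k}\E\big[q_j^{n-2}(b_j-\beta(q_j))^2\big]=\E b_J^2-\E\beta(Z)^2-2\sum_{j\ne k}\int_0^1q^{n-2}\beta\,(\mu_j-\beta)\,dq .
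\]
Since $b_J\le M_k$ and $\beta(q)\le q$, inequality \eqref{eq:second} shows that the right side is $\lesssim(L\eps)^{1/4}$. \qed

\subsection{Proof of Theorem~\ref{thm:counter}}

We work with values instead of quantiles. Let $k=\alpha(n-1)$, $\gamma=1/(k+1)$ and $c=1-\gamma$. Since $\alpha>1$, we have $\gamma<1/n$. In equilibrium, value $v$ bids $cv$, and the highest competing bid has distribution function $H^*(r)=\min\{1,r/c\}^k$. The loss from bidding $r$ against equilibrium play is
\[
\Phi_0(v,r)=\gamma v^{k+1}-(v-r)_+H^*(r).
\]
It is continuous and non-negative. For $v>0$, it vanishes only at $r=cv$.

\paragraph{Construction}
Fix $K\ge2$ with $(1-1/K)/n>\gamma$. Take $z\in(0,1/K)$ small, and let $\xi=F(Kz)$. Define
\[
p_1=cz,\qquad p_2=(c+\gamma/4)z,\qquad a=(c+\gamma/2)z<z .
\]
With probability $1-\lambda$, everyone plays the equilibrium. With probability $\lambda/2$ each, everyone plays \emph{cheap phase} $j\in\{1,2\}$, in which value $v$ bids
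\[
cv\ \text{ if }v<a,\qquad p_j+\gamma z/16\ \text{ if }a\le v\le Kz,\qquad p_j\ \text{ if }v>Kz .
\]
Ties are broken uniformly. All bids in the cheap phases are below $z$. So for small $z$ and any $\lambda>0$, revenue is strictly below the equilibrium revenue.

\paragraph{Analysis}
Let $\hat H$ be the distribution function of the highest competing bid, averaged over the two cheap phases. Then $\hat H\le H^*$ below $p_1$, and $\hat H\le(1+H^*)/2$ below $p_2$.

With probability at least $1-n\xi$, no rival has a value in $[a,Kz]$. In that event a value in $[a,Kz]$ wins, and a higher value wins with probability at least $1/n$. So a bidder's average utility in the cheap phases is at least
\[
g(v)=\begin{cases}(1-n\xi)\big(v-(c+3\gamma/16)z\big)&\text{on }[a,Kz],\\ (1-n\xi)(v-z)/n&\text{on }(Kz,1].\end{cases}
\]
We treat the second formula as a continuous function on the closed interval $[Kz,1]$.

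We claim that, for small $z$, we have $g(v)>\gamma v\hat H(cv)$ on both closed intervals. Note that $\xi\to0$ as $z\to0$, and that $H^*(cv)\le\xi$ for $v\le Kz$. There are four cases.
\begin{enumerate}
\item If $a\le v<z$, the right side is at most $\gamma z\xi$, and $g(v)\ge(1-n\xi)\frac5{16}\gamma z$.
\item If $z\le v<p_2/c$, the right side is at most $\frac{1+\xi}2(v-cz)$, and $g(v)\ge(1-n\xi)\frac{13}{16}(v-cz)$.
\item If $p_2/c\le v\le Kz$, the right side is at most $v-p_2$, and $g(v)\ge v-p_2+(\gamma/16-n\xi K)z$.
\item If $v\ge Kz$, the right side is at most $\gamma v$, and the second formula is at least $(1-n\xi)(1-1/K)v/n$.
\end{enumerate}
This proves the claim. Fix such a $z$.

Let $\Phi_1(v,r)=g(v)-(v-r)_+\hat H(r)$. It is lower semicontinuous and at least $-1$. For $v\ge a$, realized utility exceeds the utility of the fixed bid $r$ by at least $(1-\lambda)\Phi_0+\lambda\Phi_1$. On each of the two intervals, the set $\{(v,r):\Phi_1\le0\}$ is compact. By the claim, it avoids the zeros of $\Phi_0$, so $\Phi_0$ is bounded below on it by a positive constant. For small $\lambda>0$, the function $(1-\lambda)\Phi_0+\lambda\Phi_1$ is therefore positive everywhere. It attains its minimum, so every $v\ge a$ has strictly negative regret.

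A value $v<a$ bids $cv<p_1$ in every phase and wins exactly when it is the highest value. It thus earns its equilibrium utility. A bid $r<p_1$ does no better, because $\hat H(r)\le H^*(r)$. A bid $r\ge p_1$ can be profitable only if $v\ge p_1$. On the compact set $[p_1,a]\times[p_1,1]$ we have $r\ne cv$, so $\Phi_0$ is bounded below by a positive constant. For small $\lambda$, this loss outweighs the gain of at most $\lambda$ from the cheap phases. Choosing $\lambda$ small and rational completes the proof. \qed

\end{document}
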